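\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage[margin=30truemm]{geometry}
\usepackage{enumitem}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\xs}{\mathscr{X}/S}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pic}{\operatorname{Pic}}

\numberwithin{equation}{section}

\begin{document}

\title{Complete families of varieties of general type with constant periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study whether varieties of general type can move in a complete smooth family while their Hodge structures stay constant. We construct such families in every dimension at least three. In the opposite direction, we prove that the fibers of the period map are quasi-affine for canonically polarized manifolds with finite Albanese map.
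\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

By Torelli's theorem, a family of curves with constant periods is isotrivial. For varieties of general type of higher dimension this is no longer true. Catanese \cite{Cat} and Todorov \cite{Tod} found surfaces whose period map has fibers of positive dimension, and Bauer--Catanese \cite{BC} used finite group actions to produce many surfaces for which the infinitesimal Torelli theorem fails. One may still hope that a variety which moves with constant periods has to degenerate in the end.

Statements of this kind are known for varieties with numerically trivial canonical bundle, where the periods do vary. Borcherds \cite{Bor} proved that the moduli space of Enriques surfaces is quasi-affine. Yoshikawa \cite{Yos} extended this to many types of K3 surfaces with involution by means of analytic torsion, and Pappas \cite{Pap} derived Borcherds' theorem from the Grothendieck--Riemann--Roch formula. For Calabi--Yau manifolds, Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV} found a combination of determinants of cohomology whose Riemann--Roch integrand is a multiple of $c_1c_n$. Fang--Lu \cite{FL} and Eriksson--Freixas i Montplet--Mourougane \cite{EFM} used it to obtain restrictions on complete families.

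The purpose of this paper is to answer the following question.

\begin{quote}
Suppose that a smooth projective family of varieties of general type over a complete base has constant periods in all degrees. Are its fibers birational to each other?
\end{quote}

We show that the answer is negative in every dimension $n\geq 3$, and that it is affirmative in every dimension if the fibers are finite over abelian varieties.

\bigskip

Let $f:\X\to S$ be a smooth projective morphism with connected fibers $X_s$ of dimension $n\geq1$, where $S$ is a normal irreducible quasi-projective complex variety. We call $f$ a \emph{family}. It has \emph{constant periods} if its monodromy group on $H^*(X_s,\Q)$ is finite. For smooth $S$, this means that the Hodge structure on $H^*(X_s,\Q)$ is locally constant (Lemma \ref{l-const}). A family is \emph{effective} if each fiber is isomorphic to only finitely many fibers. We set
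$$
\Lambda_{\xs}=\bigotimes_{p,q}\left(\det R^qf_*\Omega^p_{\xs}\right)^{(-1)^{n+p+q}\,p}.
$$
Up to the sign $(-1)^n$, this is the BCOV line bundle of \cite{EFM}.

\begin{thm}\label{t-A}
Let $f:\X\to S$ be an effective family of canonically polarized manifolds whose Albanese maps are finite. Suppose that $S$ is projective, or that the monodromy group on $H^1(X_s,\Q)$ is finite. Then $\Lambda_{\xs}$ is ample.
\end{thm}

Ampleness of a line bundle built from Hodge bundles is usually deduced from a Torelli theorem, as in \cite{Gri}, \cite{BBT}. Theorem \ref{t-A} assumes nothing about the period map, so it can be used in the other direction.

\begin{thm}\label{t-B}
Let $f:\X\to S$ be an effective family of canonically polarized manifolds whose Albanese maps are finite. If $f$ has constant periods, then $S$ is quasi-affine. Moreover, any family of such manifolds over a projective base, effective or not, is isotrivial if it has constant periods.
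\end{thm}

This applies to all canonically polarized submanifolds of abelian varieties and to all canonically polarized ramified covers of subvarieties of abelian varieties. The base $S$ can have positive dimension (Example \ref{e-affine}), so ``quasi-affine'' cannot be replaced by ``a point''. Theorem \ref{t-nef} gives a version for manifolds which are finite over a manifold with nef cotangent bundle.

The next theorem is the negative answer to the question. It also shows that Theorem \ref{t-B} fails as soon as terminal singularities are allowed.

\begin{thm}\label{t-C}
Let $m\geq1$ and $n\geq 3m$. There exist a projective manifold $S$ of dimension $m$ and a family $f:\X\to S$ of $n$-dimensional manifolds of general type with the following properties.
\begin{enumerate}[label=\rm{(\arabic*)}]
\item The monodromy on $H^*(X_s,\Q)$ is trivial. In particular, all the Hodge bundles $R^qf_*\Omega^p_{\xs}$ are trivial.
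\item Each fiber is birational to only finitely many fibers.
\item The canonical model of $X_s$ has terminal quotient singularities, and it is finite over an abelian variety independent of $s$. If $n=3$, its singularities are eight points of type $\frac12(1,1,1)$.
\end{enumerate}
\end{thm}

The fibers in Theorem \ref{t-C} are smooth but not minimal. We do not decide whether such a family exists with canonically polarized smooth fibers. By Theorem \ref{t-B}, their Albanese maps could not all be finite.

\bigskip

Here is an outline of the proofs. The identity of \cite{BCOV} expresses $12c_1(\Lambda_{\xs})$ as the direct image of $c_1(\Omega^1_{\xs})\,c_n(\Omega^1_{\xs})$. For Calabi--Yau manifolds the first factor comes from the base. In our situation it is positive on the total space, by a theorem of Viehweg \cite{Vie}. We show that the second factor is represented by an effective cone in a nef vector bundle. On a single manifold, cones of this kind were used by Franecki--Kapranov \cite{FK} and Liu--Maxim--Wang \cite{LMW} to determine the sign of Euler characteristics.

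For Theorem \ref{t-C}, we take the product of the family of curves of Kodaira \cite{Kod} and Atiyah \cite{Ati} with a fixed surface, and divide by an involution which removes the varying part of the cohomology. The surface is one of those with a numerically trivial involution studied by Cai--Liu--Zhang \cite{CLZ}. The resulting threefolds are close relatives of an example of Ein--Lazarsfeld \cite[Example 1.13]{EL}.

\section{The BCOV line bundle and its basic properties}

\subsection{Families with constant periods}

Let $f:\X\to S$ be a family. The sheaves $R^qf_*\Omega^p_{\xs}$ are locally free and commute with base change \cite[Th\'eor\`eme 5.5]{Del1}. Hence $\Lambda_{\xs}$ commutes with base change. We write $\omega_{\xs}=\det\Omega^1_{\xs}$ and
$$
e=\int_{X_s}c_n(\Omega^1_{X_s})=(-1)^n\chi_{\mathrm{top}}(X_s).
$$

\begin{lem}\label{l-const}
Suppose that $S$ is smooth.
\begin{enumerate}[label=\rm{(\arabic*)}]
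\item If the monodromy on $H^k(X_s,\Q)$ is trivial, then $R^qf_*\Omega^p_{\xs}$ is a trivial algebraic vector bundle whenever $p+q=k$.
\item The monodromy group on $H^k(X_s,\Q)$ is finite if and only if the Hodge decomposition of $R^kf_*\mathbb{C}$ is locally constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline{\X}$ be a smooth projective compactification of $\X$, and assume that the monodromy is trivial. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del2}, the restriction $H^k(\overline{\X},\Q)\to H^k(X_s,\Q)$ is surjective. It is a morphism of Hodge structures, and its kernel $N$ does not depend on $s$. So the Hodge decomposition is constant, and restriction of classes gives an isomorphism of algebraic vector bundles
$$
\left(H^q(\overline{\X},\Omega^p_{\overline{\X}})/N^{p,q}\right)\otimes\OO_S\longrightarrow R^qf_*\Omega^p_{\xs}.
$$
This proves (1). After a finite \'etale base change, it also proves one implication of (2).

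Conversely, if the Hodge decomposition is locally constant, then so is the Hodge metric defined by a relatively ample class. The monodromy group then preserves a lattice and a positive definite form, so it is finite.
\end{proof}

\subsection{A Riemann--Roch formula}

The following computation is due to \cite{BCOV}. We include it in order to fix the sign.

\begin{prop}\label{p-grr}
If $S$ is smooth, then we have in $\Pic(S)\otimes\Q$
$$
12\,c_1(\Lambda_{\xs})=f_*\left(c_1(\omega_{\xs})\,c_n(\Omega^1_{\xs})\right).
$$
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n$ be the Chern roots of the relative tangent bundle $T$, and write $c_i=c_i(T)$. We have
$$
\operatorname{td}(T)\sum_p(-y)^p\operatorname{ch}(\Omega^p_{\xs})=\prod_i\frac{x_i\,(1-y\exp(-x_i))}{1-\exp(-x_i)}.
$$
The derivative of this identity at $y=1$ is
\begin{align*}
\operatorname{td}(T)\sum_p(-1)^pp\operatorname{ch}(\Omega^p_{\xs})
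&=-c_n\sum_i\frac{1}{\exp(x_i)-1}\\
&=-c_{n-1}+\frac n2c_n-\frac1{12}c_1c_n+\cdots,
\end{align*}
where the omitted terms have degree greater than $n+1$. By the Grothendieck--Riemann--Roch theorem,
$$
(-1)^nc_1(\Lambda_{\xs})=-\frac1{12}f_*(c_1c_n).
$$
The result follows from $c_1=-c_1(\omega_{\xs})$ and $c_n=(-1)^nc_n(\Omega^1_{\xs})$.
\end{proof}

If $H$ is a line bundle on $S$ and $l$ is an integer, Proposition \ref{p-grr} and the projection formula give
\begin{equation}\label{f-key}
f_*\left(c_1(\omega_{\xs}^{l}\otimes f^*H^{-1})\,c_n(\Omega^1_{\xs})\right)=12\,l\,c_1(\Lambda_{\xs})-e\,c_1(H).
\end{equation}

\subsection{Positivity of the relative canonical bundle}

\begin{thm}[Viehweg]\label{t-vie}
Let $f:\X\to S$ be an effective family of canonically polarized manifolds, and let $H$ be an ample line bundle on $S$. Then $\omega_{\xs}^l\otimes f^*H^{-1}$ is globally generated for some $l>0$.
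\end{thm}

\begin{proof}
Choose $k\geq2$ such that $F=f_*\omega^k_{\xs}$ generates $\omega_{\xs}^k$. By \cite[Theorem 1.11]{Vie}, a power of $\det F$ is the pullback of an ample line bundle on the coarse moduli space. The moduli map of $f$ is quasi-finite, so $\det F$ is ample. By \cite[Theorem 6.22]{Vie}, the sheaf $\operatorname{Sym}^iF\otimes(\det F)^{-1}$ is weakly positive over $S$ for some $i>0$. Hence $F$ is an ample vector bundle, and $\operatorname{Sym}^jF\otimes H^{-1}$ is globally generated for some $j>0$ \cite[Lemma 2.24]{Vie}. We take $l=jk$.
\end{proof}

\section{Manifolds with finite Albanese map}

\subsection{Cones of covectors}

\begin{dfn}\label{d-nd}
Let $f:\X\to S$ be a family and let $V$ be a vector bundle on $\X$. A homomorphism $\varphi:V\to\Omega^1_{\xs}$ is nondegenerate if, for every irreducible subvariety $Z$ of a fiber of $f$, the induced map $V|_Z\to\Omega^1_Z$ is surjective at the general point of $Z$.
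\end{dfn}

\begin{exa}\label{e-nd}
A finite morphism restricts to an immersion at the general point of each subvariety of its source. So the following homomorphisms are nondegenerate.
\begin{enumerate}[label=(\arabic*)]
\item The evaluation map $f^*f_*\Omega^1_{\xs}\to\Omega^1_{\xs}$, if the Albanese map of every fiber is finite. On each fiber, this is the codifferential of the Albanese map.
\item The map $g^*\Omega^1_Y\to\Omega^1_{\xs}$, if $g:\X\to Y$ is a morphism to a projective manifold which is finite on every fiber of $f$.
\end{enumerate}
\end{exa}

Let $\varphi:V\to\Omega^1_{\xs}$ be nondegenerate and let $r$ be the rank of $V$. We denote the total space of $V$ by $\pi:\mathbb{V}\to\X$. The assignment $v\mapsto\varphi(v)$ is a section of $\pi^*\Omega^1_{\xs}$. Let $\Sigma\subset\mathbb{V}$ be its zero scheme, and let $\Sigma_s$ be the part of $\Sigma$ lying over $s\in S$. The irreducible components of $\Sigma$ are cones, that is, they are stable under scalar multiplication.

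\begin{lem}\label{l-dim}
We have $\dim\Sigma_s\leq r$ for every $s\in S$.
\end{lem}

\begin{proof}
Let $\Sigma'$ be an irreducible component of $\Sigma_s$ and let $Z\subset X_s$ be the closure of $\pi(\Sigma')$. At a general point $z\in Z$, the rank of $\varphi_z$ is at least $\dim Z$. The fiber of $\Sigma'$ over $z$ is contained in $\ker\varphi_z$, so its dimension is at most $r-\dim Z$. Hence $\dim\Sigma'\leq r$.
\end{proof}

\begin{lem}\label{l-euler}
Let $X$ be a projective manifold of general type of dimension $n$ with finite Albanese map. Then a general holomorphic $1$-form on $X$ has finitely many zeros, and $\int_Xc_n(\Omega^1_X)>0$.
\end{lem}

\begin{proof}
Set $W=H^0(X,\Omega^1_X)$ and $V=W\otimes\OO_X$. The fiber of $\Sigma\subset X\times W$ over $\alpha\in W$ is the zero scheme of $\alpha$. By Lemma \ref{l-dim}, it is finite for general $\alpha$, and its length is then $\int_Xc_n(\Omega^1_X)$. It is not empty, because every holomorphic $1$-form on a projective manifold of general type has a zero, by a theorem of Popa--Schnell \cite{PS}.
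\end{proof}

For a cone $C\subset\mathbb{V}$ of dimension $r+k$, let $z(C)\in CH_k(\X)$ be its intersection with the zero section. It is the unique class with $\pi^*z(C)=[C]$.

\begin{thm}[Fulton--Lazarsfeld]\label{t-fl}
Let $V$ be a nef vector bundle of rank $r$ on a projective variety, and let $C$ be an irreducible cone of dimension $r$ in its total space. Then $\deg z(C)\geq0$.
\end{thm}

\begin{proof}
See \cite{FuL} and \cite[Theorem 8.2.6]{Laz}.
\end{proof}

\begin{prop}\label{p-pos}
Let $f:\X\to B$ be a family over a smooth projective curve. Suppose that there is a nondegenerate homomorphism $V\to\Omega^1_{\X/B}$ with $V$ nef. Then every nef line bundle $L$ on $\X$ satisfies
$$
\int_{\X}c_1(L)\,c_n(\Omega^1_{\X/B})\geq0.
$$
In particular, $e\geq0$.
\end{prop}

\begin{proof}
The variety $\mathbb{V}$ is smooth of dimension $n+r+1$, and $\Sigma$ is locally defined in it by $n$ equations. By Lemma \ref{l-dim}, we have $\dim\Sigma\leq r+1$. So $\Sigma$ has pure codimension $n$, and \cite[Proposition 14.1]{Ful} gives
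$$
\pi^*\left(c_n(\Omega^1_{\X/B})\cap[\X]\right)=[\Sigma]=\sum_im_i[C_i],
$$
where the $C_i$ are irreducible cones of dimension $r+1$ and $m_i>0$. Therefore
\begin{equation}\label{f-cone}
c_n(\Omega^1_{\X/B})\cap[\X]=\sum_im_i\,z(C_i).
\end{equation}

A nef class is a limit of ample rational classes, so we may assume that $L$ is very ample. Let $D\in|L|$ be general. Then $D$ contains none of the sets $\pi(C_i)$. Hence $\pi^*D\cdot C_i$ is an effective cycle, possibly zero, whose components are cones of dimension $r$. We have $c_1(L)\cap z(C_i)=z(\pi^*D\cdot C_i)$, and this class has nonnegative degree by Theorem \ref{t-fl}. The inequality now follows from (\ref{f-cone}). For the last assertion, take $L=\OO_{\X}(X_b)$.
\end{proof}

\subsection{Ampleness and quasi-affineness}

We begin with projective bases.

\begin{thm}\label{t-nef}
Let $f:\X\to S$ be an effective family of canonically polarized manifolds over a projective variety $S$. Assume one of the following conditions.
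\begin{enumerate}[label=\rm{(\arabic*)}]
\item The Albanese map of every fiber is finite.
\item We have $\chi_{\mathrm{top}}(X_s)\neq0$, and there is a morphism $g:\X\to Y$, finite on every fiber of $f$, to a projective manifold $Y$ with nef cotangent bundle.
\end{enumerate}
Then $\Lambda_{\xs}$ is ample.
\end{thm}

\begin{proof}
We may assume that $\dim S>0$. Let $H$ be ample on $S$. By Theorem \ref{t-vie}, the line bundle $L=\omega^l_{\xs}\otimes f^*H^{-1}$ is nef for some $l>0$.

Let $\beta:B\to S$ be a morphism from a smooth projective curve, and let $f_B:\X_B\to B$ be the induced family. In case (1), we set $V=f_B^*f_{B*}\Omega^1_{\X_B/B}$. This bundle is nef, because the Hodge bundle of type $(1,0)$ of a polarized variation of Hodge structure of weight one is semipositive \cite{Gri}. In case (2), we let $V$ be the pullback of $\Omega^1_Y$ to $\X_B$. By Example \ref{e-nd}, Proposition \ref{p-pos} applies in both cases. Together with (\ref{f-key}) for $f_B$, it gives
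$$
12\,l\deg\beta^*\Lambda_{\xs}-e\deg\beta^*H\geq0.
$$
Thus $\Lambda_{\xs}^{12l}\otimes H^{-e}$ is nef. We have $e>0$, by Lemma \ref{l-euler} in case (1) and by Proposition \ref{p-pos} in case (2). So $\Lambda_{\xs}^{12l}$ is the product of a nef line bundle and an ample line bundle, and it is ample.
\end{proof}

On a base which is not projective, degrees on curves are not enough, and we construct sections instead. We shall use two standard facts. First, a line bundle is ample if its pullback under a finite \'etale surjection is ample. Second, a variety is quasi-affine if and only if its structure sheaf is ample. See \cite[\S6.6 and \S5.1]{EGA}.

\begin{proof}[Proof of Theorem \ref{t-A}]
If $S$ is projective, this is Theorem \ref{t-nef}. Suppose that the monodromy group on $H^1(X_s,\Q)$ is finite. After a finite \'etale base change, we may assume that it is trivial. Let $H$ be ample on $S$, and choose $l>0$ such that $L=\omega^l_{\xs}\otimes f^*H^{-1}$ is globally generated.

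Let $\nu:S'\to S$ be a projective resolution of singularities, and set $d=\dim S'$. We denote by $f':\X'\to S'$ the induced family and by $L'$ the pullback of $L$. Consider the class
$$
N=f'_*\left(c_1(L')\,c_n(\Omega^1_{\X'/S'})\right)\in CH^1(S')=\Pic(S').
$$
We claim that $N$ is globally generated.

By Lemma \ref{l-const}, we have $f'_*\Omega^1_{\X'/S'}\cong W\otimes\OO_{S'}$ for a vector space $W$. Let $\Sigma\subset\X'\times W$ be the zero scheme attached to $W\otimes\OO_{\X'}\to\Omega^1_{\X'/S'}$. Its fiber over $\alpha\in W$ is the zero scheme $Z_\alpha$ of the relative $1$-form $\alpha$. By Lemma \ref{l-dim}, we have $\dim\Sigma\leq\dim W+d$.

Fix $s\in S'$ and let $\alpha\in W$ be general. Then $\dim Z_\alpha\leq d$, and $Z_\alpha\cap X_s$ is finite by Lemma \ref{l-euler}. In particular $Z_\alpha$ has pure codimension $n$, and the effective cycle $[Z_\alpha]$ represents $c_n(\Omega^1_{\X'/S'})$. Since $L'$ is globally generated, it has a section $u$ which vanishes at no point of $Z_\alpha\cap X_s$ and does not vanish identically on any component of $Z_\alpha$. Then
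$$
f'_*\left(\operatorname{div}(u)\cdot[Z_\alpha]\right)
$$
is an effective divisor of class $N$ whose support does not contain $s$. This proves the claim.

By (\ref{f-key}), there is an integer $k>0$ such that
$$
N^k\cong\nu^*\left(\Lambda_{\xs}^{12l}\otimes H^{-e}\right)^k.
$$
As $S$ is normal, we have $\nu_*\OO_{S'}=\OO_S$. Hence $(\Lambda_{\xs}^{12l}\otimes H^{-e})^k$ is globally generated on $S$. Since $e>0$ by Lemma \ref{l-euler}, the line bundle $\Lambda_{\xs}^{12lk}$ is the product of a globally generated line bundle and an ample line bundle. Therefore it is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-B}]
After a finite \'etale base change, we may assume that the monodromy on $H^*(X_s,\Q)$ is trivial. Let $\nu:S'\to S$ be a resolution. By Lemma \ref{l-const}, the line bundle $\nu^*\Lambda_{\xs}$ is trivial. Hence $\Lambda_{\xs}\cong\nu_*\nu^*\Lambda_{\xs}\cong\OO_S$. By Theorem \ref{t-A}, the sheaf $\OO_S$ is ample, so $S$ is quasi-affine.

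Now let $f$ be a family with constant periods over a projective base. If it were not isotrivial, its moduli map would be nonconstant on some irreducible curve. The pullback of $f$ to the normalization of this curve would be effective with constant periods. This contradicts the first assertion.
\end{proof}

\subsection{A period fiber of positive dimension}\label{ss-fiber}

From now on we fix an elliptic curve $E$ and a double cover $\rho:F_0\to E$ branched at two points. The curve $F_0$ has genus $2$. We denote the covering involution by $a$.

\begin{exa}\label{e-affine}
Consider the morphism
$$
\mu:F_0^3\to E,\qquad\mu(u_1,u_2,u_3)=\rho(u_1)+\rho(u_2)+\rho(u_3).
$$
Let $a_k$ be the involution of $F_0^3$ given by $a$ on the $k$-th factor. The critical points of $\mu$ are the eight fixed points of $a_1a_2a_3$. Let $S\subset E$ be the complement of their images. For $s\in S$, we set
$$
Z_s=\mu^{-1}(s),\qquad X_s=Z_s/\langle a_1a_2a_3\rangle.
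$$
Thus the $X_s$ are the smooth fibers of a map from the threefold of \cite[Example 1.13]{EL} to $E$. Forgetting $u_k$ identifies $Z_s/\langle a_k\rangle$ with $F_0^2$. So $Z_s$ is a smooth ramified double cover of $F_0^2$, and it is connected. Its canonical bundle is the restriction of that of $F_0^3$, and $Z_s\to X_s$ is \'etale. Hence $X_s$ is a canonically polarized surface. It is finite over $E^2$, so its Albanese map is finite.

The space $H^*(X_s,\Q)$ is the sum of the eigenspaces of $H^*(Z_s,\Q)$ for the characters $\chi$ of $\langle a_1,a_2,a_3\rangle$ with $\chi(a_1a_2a_3)=1$. For each such $\chi$ there is an index $k$ with $\chi(a_k)=1$, and then the eigenspace is pulled back from $F_0^2$. Therefore the monodromy on $H^*(X_s,\Q)$ is trivial.

The family is effective. Indeed, a given surface has finitely many \'etale double covers. Each of them has finitely many surjective morphisms to $F_0$, by the theorem of Kobayashi--Ochiai \cite{KO} on dominant maps to a variety of general type. The point $s$ is determined by the three projections $Z_s\to F_0$. So we obtain an effective family with constant periods over an affine curve.
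\end{exa}

\section{Complete families with constant periods}

\subsection{Two involutions}

We first recall the family of Kodaira \cite{Kod} and Atiyah \cite{Ati}. Let $C$ be a curve of genus $3$ with a fixed-point-free involution $\sigma$. Let $x:B\to C$ be the connected \'etale cover with group $H_1(C,\Z/2)$. The graphs of $x$ and $\sigma\circ x$ are disjoint, and we denote their union by $\Gamma\subset B\times C$.

\begin{lem}\label{l-kod}
There is a double cover $\CC\to B\times C$ branched along $\Gamma$. The projection $\CC\to B$ is a family of curves $C_b$ of genus $6$. The fixed locus of the covering involution $\iota$ consists of two disjoint sections.
\end{lem}

\begin{proof}
The degrees of $\Gamma$ over $B$ and over $C$ are even. The remaining K\"unneth component of its class corresponds to the map $x^*+x^*\sigma^*:H^1(C,\Z)\to H^1(B,\Z)$, which vanishes modulo $2$ by the choice of $x$. So the class of $\Gamma$ is twice an integral class of type $(1,1)$. Since $\Pic^0(B\times C)$ is divisible, $\OO(\Gamma)$ has a square root, and this defines $\CC$. The other assertions hold because $\Gamma$ is the disjoint union of two sections over $B$.
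\end{proof}

Next we describe a surface of the kind considered in \cite{CLZ}. Let $\rho:F_0\to E$ and $a$ be as in \S\ref{ss-fiber}. Let $E'\to E$ be a connected \'etale double cover. Its covering involution $t$ is a translation of $E'$. The curve
$$
F=F_0\times_EE'
$$
is smooth and connected of genus $3$, and it carries the commuting involutions $a$ and $t$. The involution $a$ has four fixed points on $F$, while $t$ and $at$ have none. So the group
$$
G=\{(1,1),\ (a,t),\ (t,a),\ (at,at)\}
$$
acts freely on $F\times F$. The quotient $D=(F\times F)/G$ is a canonically polarized surface, and it is finite over $E\times E$. Let $\tau$ be the involution of $D$ induced by $(a,a)$.

\begin{lem}\label{l-triv}
The involution $\tau$ has exactly four fixed points, and it acts trivially on $H^*(D,\Q)$.
\end{lem}

\begin{proof}
The lifts of $\tau$ to $F\times F$ are $(a,a)$, $(1,at)$, $(at,1)$ and $(t,t)$. Only the first has fixed points. There are sixteen of them, and they form four $G$-orbits.

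Since $F/\langle a\rangle=E'$ and $t$ is a translation of $E'$, every class in $H^*(F,\Q)$ which is fixed by $a$ is also fixed by $t$. The space $H^*(D,\Q)$ is spanned by $G$-invariant tensors $v\otimes w$, where $v,w\in H^*(F,\Q)$ are common eigenvectors of $a$ and $t$. Suppose that $a^*v=v$. Then $t^*v=v$, and invariance under $(t,a)$ gives $a^*w=w$. By symmetry, $a^*w=w$ implies $a^*v=v$. So $a$ has the same eigenvalue on $v$ and on $w$, and $(a,a)$ fixes $v\otimes w$.
\end{proof}

\subsection{Construction of the threefolds}

The involution $(\iota,\tau)$ acts on the family $\CC\times D\to B$. By Lemmas \ref{l-kod} and \ref{l-triv}, its fixed locus consists of eight disjoint sections. Let $\mathscr{Z}$ be the blow-up of $\CC\times D$ along these sections, with exceptional divisors $P_1,\dots,P_8$. The involution acts by $-1$ on the normal bundles of the sections. So it lifts to $\mathscr{Z}$, and the fixed locus of the lift is the divisor $P_1\sqcup\dots\sqcup P_8$, which is smooth over $B$.

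\begin{dfn}\label{d-family}
We set
$$
\Y=(\CC\times D)/\langle(\iota,\tau)\rangle,\qquad\X=\mathscr{Z}/\langle(\iota,\tau)\rangle.
$$
Their fibers over $b\in B$ are denoted by $Y_b$ and $X_b$.
\end{dfn}

By the description of the fixed locus, $\X\to B$ is a smooth projective morphism with connected fibers, and $X_b\to Y_b$ is a resolution of singularities.

\subsection{Properties of the family}

\begin{prop}\label{p-model}
The threefold $X_b$ is of general type, and its canonical model is $Y_b$. The singularities of $Y_b$ are eight points of type $\frac12(1,1,1)$, and there is a finite morphism $Y_b\to C\times E\times E$.
\end{prop}

\begin{proof}
The involution $(\iota,\tau)$ has eight isolated fixed points on $C_b\times D$. Their images are of type $\frac12(1,1,1)$, so they are terminal singularities. The map $C_b\times D\to Y_b$ is finite and \'etale in codimension one. Hence the pullback of $K_{Y_b}$ is the ample class $K_{C_b\times D}$, and $K_{Y_b}$ is ample. Finally, the finite morphism $C_b\times D\to C\times E\times E$ is invariant under $(\iota,\tau)$.
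\end{proof}

\begin{prop}\label{p-mon}
The monodromy of $\X\to B$ on $H^*(X_b,\Q)$ is trivial.
\end{prop}

\begin{proof}
Let $Z_b$ be the fiber of $\mathscr{Z}\to B$, and let $p_i\in H^2(Z_b,\Q)$ be the restriction of the class of $P_i$. Then $H^*(X_b,\Q)$ is the invariant part of
$$
H^*(Z_b,\Q)=\left(H^*(C_b,\Q)\otimes H^*(D,\Q)\right)\oplus\bigoplus_{i=1}^8\left(\Q p_i\oplus\Q p_i^2\right).
$$
By Lemma \ref{l-triv}, the invariant part of the first summand is
$$
H^*(C_b,\Q)^{\iota}\otimes H^*(D,\Q)=H^*(C,\Q)\otimes H^*(D,\Q).
$$
These classes are pulled back under the morphism $\mathscr{Z}\to C\times D$. The classes $p_i$ and $p_i^2$ also extend to $\mathscr{Z}$. So every element of $H^*(X_b,\Q)\subset H^*(Z_b,\Q)$ is the restriction of a class on $\mathscr{Z}$, and it is fixed by the monodromy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-C}]
We set $S=B^m$ and consider the product family $\X^m\times C^{n-3m}\to S$. Its fiber over $s=(b_1,\dots,b_m)$ is a resolution of
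$$
Y_s=Y_{b_1}\times\dots\times Y_{b_m}\times C^{n-3m}.
$$
Assertion (1) follows from Proposition \ref{p-mon}, the K\"unneth formula and Lemma \ref{l-const}.

The variety $Y_s$ has quotient singularities, and every nontrivial element of a local group has the eigenvalue $-1$ with multiplicity at least three. So the singularities are terminal, by the Reid--Tai criterion. By Proposition \ref{p-model}, the class $K_{Y_s}$ is ample, and hence $Y_s$ is the canonical model of the fiber. It is finite over $C^{n-2m}\times E^{2m}$, which embeds in an abelian variety. This proves (3).

It remains to prove (2). Let $g_{s,j}:Y_s\to Y_{b_j}\to C$ be the projection, where $1\leq j\leq m$. Each irreducible component of the singular locus of $Y_s$ is obtained by fixing a singular point in one factor $Y_{b_i}$. If $i\neq j$, then $g_{s,j}$ maps this component onto $C$. The components with $i=j$ are mapped to the two points $x(b_j)$ and $\sigma(x(b_j))$. So the morphism $g_{s,j}$ determines the set
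\begin{equation}\label{f-pair}
\{x(b_j),\ \sigma(x(b_j))\}\subset C.
\end{equation}

Fix $s_0\in S$, and suppose that the fibers over $s$ and $s_0$ are birational. Then there is an isomorphism of canonical models $\phi:Y_{s_0}\to Y_s$. By \cite{KO}, there are only finitely many surjective morphisms $Y_{s_0}\to C$, and $g_{s,j}\circ\phi$ is one of them. Hence there are only finitely many possibilities for each of the sets (\ref{f-pair}). Since $x$ is finite, there are only finitely many possibilities for $s$.
\end{proof}

\begin{rem}\label{r-fail}
Regard $\Y\to B$ as a family of orbifolds. Its relative cotangent bundle pulls back to the nef bundle $\omega_{\CC/B}\oplus\Omega^1_D$ on $\CC\times D$. Since $c_2(D)=4$, the orbifold Chern number $c_1(\Omega^1)\,c_3(\Omega^1)$ is equal to $2\,c_1(\omega_{\CC/B})^2$, which is positive. So the positivity established in Section 2 still holds for this family. The step which fails is Proposition \ref{p-grr}, because the Riemann--Roch formula for orbifolds has additional terms supported on the eight singular sections.
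\end{rem}

\end{document}
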